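\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\toinp}{\overset{\mathbb P}{\longrightarrow}}

\title{\scshape Preferential attachment with vertex removal:\\ phase transition and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a dynamic random graph in which each step adds a vertex with probability $p\in(1/2,1)$ and otherwise removes a uniformly chosen vertex. New vertices attach to the present ones according to a concave function of their current in-degrees. We determine the local limit, the threshold for the giant component and its size, and the first-order asymptotics of the typical distance and of the diameter.

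We also show that every positive removal rate changes the nature of the percolation transition. Without removal, a transition at a positive threshold has infinite order. With removal, the giant component emerges with exponent $1$, or $1/(\tau-3)$ when the degree exponent $\tau$ lies in $(3,4)$.

For constant attachment functions, we answer the questions of D\'iaz, Lichev and Lodewijks on the diameter, the typical distance and the critical parameter, and prove their conjecture on the subcritical phase.
\end{abstract}

\section{Introduction}

Growing random graphs, and above all the preferential attachment model of Barab\'asi and Albert~\cite{BA}, are a standard explanation for the power-law degrees of real-world networks. Such networks also lose vertices. Chung and Lu~\cite{CL} and Cooper, Frieze and Vera~\cite{CFV} therefore added random deletions to preferential attachment in 2004. These papers analyse the degree sequence, and~\cite{CL} also gives bounds on components and distances. Later work treats trees with vertex death~\cite{Dei,Lod}, deletion of the oldest edges or vertices~\cite{Joh,EM}, and birth-death populations without preferential attachment~\cite{BLT,MFD}. To our knowledge, no exact threshold, critical exponent or diameter constant was known for a preferential attachment graph whose vertices are removed at random during its growth.

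Much more is known without removal. Dereich and M\"orters~\cite{DM} found the local limit and the size of the giant component for concave attachment functions. When the percolation threshold is positive, the transition has infinite order~\cite{BJR05,EMO}. In related models, the subcritical components are polynomially larger than the maximum degree~\cite{MS,BBHR}; see also~\cite{JMM} for the critical window. For affine attachment with fixed out-degree and finite variance, the typical distance and the diameter were found in~\cite{HZ,DGLZ}. These two papers rely on a P\'olya urn representation, which is unavailable once degrees can decrease.

D\'iaz, Lichev and Lodewijks~\cite{DLL} studied vertex removal under \emph{uniform} attachment, in their Dynamic Random Graph with Vertex Removal (DRGVR). They identified the local limit and bounded the critical parameter. They singled out the diameter of the giant component as their most interesting open question. They also asked for the typical distance and the exact critical parameter, conjectured that the largest subcritical component has order $\log n$, and suggested extending the local limit to preferential attachment. We treat all of these problems in the following model.

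\begin{definition}[Preferential attachment with vertex removal]\label{def:model}
Fix $p\in(1/2,1)$ and a concave function $f:\mathbb N_0\to(0,\infty)$ with $\gamma:=\lim_k f(k)/k<1$. Start from the empty graph $G_0$, and write $V_t$ for the vertex set of $G_t$. At step $t\ge1$, with probability $p$, add a vertex labelled $t$. It sends an edge to each $v\in V_{t-1}$ independently with probability
\[\min\{f(\text{in-degree of $v$ in }G_{t-1})/|V_{t-1}|,\,1\}.\]
Otherwise, delete a uniformly chosen vertex of $G_{t-1}$, if there is one, along with its edges.
\end{definition}

The DRGVR is the case $f\equiv\beta$, and $p=1$ would give the model of~\cite{DM}. Note that $f$ is non-decreasing. Components and distances ignore the directions of the edges.

\paragraph{Notation.} Throughout, we set
\[q:=\frac{1-p}{p}\in(0,1),\qquad \alpha:=\gamma-q,\qquad a_t:=\frac{\log(n/t)}{1-q},\]
and call $a_v$ the \emph{age} of a vertex $v$. The ball $B_r(v)$ consists of the vertices within distance $r$ of $v$ and the edges with an end within distance $r-1$. Its last layer is $\partial B_r(v)$. We write $|H|$ for the number of vertices of a graph $H$, $\cC(v)$ for the component of $v$ in $G_n$, and $\cC_1,\cC_2$ for the two largest components. Paths are self-avoiding. Positive constants $c,C$ may change from line to line and never depend on $n$. We write w.h.p.\ for ``with probability tending to $1$''.

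\subsection{Results}

We first describe the limit of the in-neighbourhood of a vertex of age $b$. Let time \emph{decrease} from $b$ to $0$. Consider an initially empty population of size $Z_b(t)$, in which members arrive at rate $f(Z_b(t))$ and each member leaves at rate $q$. Let $\Xi_b$ be the set of arrival times of the members present at time $0$. For $a\le b$, define $\Xi_b^a$ in the same way for a population that agrees with this one until time $a$ and afterwards has arrival rate $f(\text{size}+1)$.

\begin{definition}[The limiting tree]\label{def:tree}
Every vertex has an age and a \emph{star}, which is a finite set of smaller ages. A vertex with age $a$ and star $\xi$ has one \emph{younger child} of age $s$ for each $s\in\xi$, whose star is an independent copy of $\Xi_s$. The ages and stars of its \emph{older children} form an independent Poisson process with intensity
\begin{equation}\label{eq:int}
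\mathbf 1_{\{b>a\}}\,e^{(1-q)a-b}\,\E\big[f(Z_b(a));\,\Xi_b^a\in\mathrm d\xi'\big]\dd b .
\end{equation}
The tree $\cT_a$ starts from a root with age $a$ and star $\Xi_a$. The tree $\cT$ is $\cT_a$ with $a\sim\mathrm{Exp}(1)$.
\end{definition}

\begin{theorem}\label{thm:local}
With vertices marked by their ages, $G_n$ converges locally in probability to $\cT$. That is, $|V_n|^{-1}\sum_v\Phi(B_r(v))\toinp\E\Phi(B_r(\cT))$ for every $r$ and every bounded continuous function $\Phi$ of finite marked rooted graphs.
\end{theorem}

Let $\cT(k)$ be generation $k$ of $\cT$. The global structure of $G_n$ is governed by
\[\theta:=\PP(|\cT|=\infty)\qquad\text{and}\qquad\nu:=\limsup_{k\to\infty}\big(\E|\cT(k)|\big)^{1/k}.\]

\begin{theorem}\label{thm:comp}
We have $|\cC_1|/|V_n|\toinp\theta$, and $\theta>0$ if and only if $\nu>1$. Also, $\nu=\infty$ if and only if $\alpha\ge1/2$. Moreover, w.h.p.:
\begin{enumerate}
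\item if $\nu>1$, then $|\cC_2|=O(\log n)$;
\item if $\nu<1$, then $|\cC_1|=\Theta(\log n)$ when $\alpha<0$, and $|\cC_1|=n^{\alpha+o(1)}$ when $\alpha\ge0$.
\end{enumerate}
\end{theorem}

Our first main result gives the distances in the whole supercritical phase. We read $1/\log\infty$ as $0$.

\begin{theorem}\label{thm:dist}
Suppose that $\nu>1$. Then $\nu_*:=\lim_k\PP(\cT(k)\ne\emptyset,\ |\cT|<\infty)^{1/k}$ exists and lies in $(0,1)$. If $u,v$ are independent uniform vertices of $\cC_1$, then
\[\frac{d(u,v)}{\log n}\toinp\frac1{\log\nu}\qquad\text{and}\qquad
\frac{\operatorname{diam}(\cC_1)}{\log n}\toinp\frac1{\log\nu}+\frac2{\log(1/\nu_*)}.\]
\end{theorem}

Together, the two limits show that the average distance in $\cC_1$ has the same asymptotics as $d(u,v)$. Diameter formulas of this shape are known for Erd\H os--R\'enyi graphs, for the configuration model, and for inhomogeneous random graphs with finitely many types~\cite{FR,BJR,RW}. Here the type space is not compact, the edges are dependent, and the degrees may have infinite variance.

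Our second main result concerns percolation. Let $G_n^\pi$ be obtained by retaining each edge of $G_n$ independently with probability $\pi\in(0,1]$. Let $\theta(\pi)$ be the probability that the root of $\cT$ lies in an infinite cluster under the same operation.

\begin{theorem}\label{thm:perc}
Suppose that $\nu>1$. Then $|\cC_1(G_n^\pi)|/|V_n|\toinp\theta(\pi)$, and $\theta(\pi)>0$ if and only if $\pi>\pi_c:=1/\nu$. In particular, $\pi_c=0$ if and only if $\gamma\ge\frac12+\frac{1-p}p$. Otherwise, as $\pi\downarrow\pi_c$,
\[\theta(\pi)=\begin{cases}\Theta(\pi-\pi_c)&\text{if }\alpha<1/3,\\ (\pi-\pi_c)^{\alpha/(1-2\alpha)+o(1)}&\text{if }1/3\le\alpha<1/2.\end{cases}\]
\end{theorem}

\begin{remark}
Without removal, $\theta(\pi)=\exp(-\Theta((\pi-\pi_c)^{-1/2}))$ near a positive threshold~\cite{BJR05,EMO}. Thus an arbitrarily small removal rate changes the order of the transition. For $\alpha>0$, comparison with linear birth-death processes gives the degree exponent $\tau=1+1/\alpha$. The exponents in Theorems~\ref{thm:comp} and~\ref{thm:perc} are then $1/(\tau-1)$ and $1/(\tau-3)$, which are those of the configuration model~\cite{Jan,CBH}.
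\end{remark}

For the DRGVR we identify the constants. Let $J_s$ be the Bessel function of the first kind and $j_s$ its first positive zero. Define $T\psi(x):=\beta\int_0^1\max\{x,y\}^{q-1}\psi(y)\dd y$, and let $\rho$ be the largest solution of $\rho=1-e^{-T\rho}$ on $(0,1]$.

\begin{theorem}\label{thm:drgvr}
Let $f\equiv\beta$ and $\mu:=(2p-1)/(1-p)$. Then $\nu=\beta/\beta_c$, where
\[\beta_c=\frac{j_{\mu-1}^2}{4\mu(\mu+1)}.\]
If $\beta<\beta_c$, then w.h.p.\ $|\cC_1|=\Theta(\log n)$. If $\beta>\beta_c$, then $\nu_*$ is the norm of $\sqrt{1-\rho}\;T\sqrt{1-\rho}$ on $L^2(0,1)$. Finally, $\theta=\Theta(\beta-\beta_c)$ as $\beta\downarrow\beta_c$.
\end{theorem}

For example, $\beta_c=j_0^2/8\approx0.7229$ when $p=2/3$. Bessel functions also give the threshold in Turova's model with edge deletion; see~\cite[Section~16]{BJR}.

\paragraph{Main ideas of the proofs.} Given the births and removals, the in-neighbourhoods of different vertices are independent, as in~\cite{DM}, and our tree is the analogue of the one found there. Removal has a further effect. When $\alpha<1/2$, the edge probabilities are dominated by a square-integrable kernel of rank one, which fails for $p=1$. This makes path counts submultiplicative up to constants, and their generating sums behave as in a mean-field model. The critical exponents follow from this.

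The diameter depends on events of probability about $1/n$, far below the error of a local coupling. We instead show that the local limit remains valid after any exploration of $o(n)$ vertices, and apply it to blocks of bounded depth. The main difficulty is that such estimates are not uniform in the age. We overcome it by proving that geodesics in slowly growing balls rarely visit any prescribed small set of vertices.

\paragraph{Organisation of the paper.} Section~\ref{sec:pre} contains preliminaries, Section~\ref{sec:local} the local limit, and Section~\ref{sec:paths} the path counts. We treat the giant component in Section~\ref{sec:giant} and distances in Section~\ref{sec:dist}. Section~\ref{sec:crit} covers the subcritical and near-critical phases, and Section~\ref{sec:drgvr} the DRGVR.

\section{Preliminaries}\label{sec:pre}

\subsection{The vertex process}

Write $N_t=|V_t|$. The process $(V_t)$ evolves without reference to the edges.

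\begin{lemma}\label{lem:env}
For every $\eps>0$ there are $c,C>0$ such that, for large $n$, the following hold with probability at least $1-\eps$.
\begin{enumerate}
\item[(V1)] $\big||V_t\cap V_u|-(2p-1)t\,e^{-q(a_t-a_u)}\big|\le tn^{-c}$ whenever $n^{q/2}\le t\le u\le n$.
\item[(V2)] The number of $v\in V_n$ with $a_v\ge a$ is at most $Cne^{-a}$ for all $a\ge0$, and at least $cne^{-a}$ for $0\le a\le\log(n/\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chernoff's inequality, w.h.p.\ for all $t\ge n^{q/2}$ there are $(1-p)t+O(t^{2/3})$ removal steps up to time $t$, and $N_t=(2p-1)t+O(t^{2/3})$. Condition on such a sequence of step types. Any $i$ given vertices of $V_t$ survive until time $u$ with probability $\prod_r(1-i/N_{r-1})$, the product running over removal steps in $(t,u]$. By partial summation, $|V_t\cap V_u|$ therefore has mean $(1+O(t^{-1/3}))(2p-1)te^{-q(a_t-a_u)}$. Since $1-2/N\le(1-1/N)^2$, its variance is at most its mean.

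Apply Chebyshev's inequality with deviation $t^{3/4}$ to the $O(n^{q/5}\log^2n)$ pairs $(t,u)$ of a geometric grid with ratio $1+n^{-q/10}$. Each pair fails with probability at most $n^{-q/4}$, and monotonicity in $t$ and $u$ gives (V1).

For a large constant $A$ and an integer $j\le\log(An)$, the number $X_j$ of vertices of age at least $j$ has mean $\Theta(ne^{-j})$. By the inequalities of Chebyshev and Markov, with probability $1-O(1/A)$ all these $X_j$ are at most $Ane^{-j}$ and the last one is zero. Similarly, w.h.p.\ $X_j\ge\E X_j/2$ for all $j\le\log(n/\log n)+1$. This gives (V2).
\end{proof}

Since $\eps$ is arbitrary, it suffices to prove our theorems for a deterministic sequence of vertex processes satisfying (V1) and (V2). \emph{We fix such a sequence from now on.} Its empirical age distribution converges to $\mathrm{Exp}(1)$. By (V2), every $x\in V_n$ satisfies $a_x\le\log(Cn)$, and hence $x\ge n^{q/2}$. Also,
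\begin{equation}\label{eq:tail}
\frac1n\sum_{x\in V_n:\,a_x\ge a}e^{ta_x}\le C_te^{-(1-t)a}\qquad(0\le t<1).
\end{equation}
Applying (V1) to age intervals of length $1/\log n$, we get for fixed $t\ge0$, uniformly in $n^{q/2}\le x<y\le n$,
\begin{equation}\label{eq:riem}
\sum_{z\in V_{y-1},\,z>x}\frac{e^{-t(a_z-a_y)}}{N_{z-1}}=\int_0^{a_x-a_y}e^{-(t+q)s}\dd s+o(1).
\end{equation}

\subsection{Stars}

A pair of vertices is \emph{owned} by its older end. The \emph{star} $S_x$ is the set of younger neighbours of $x$ in $G_n$. Fix any $g\in[0,1)$ with $g>\alpha$, and take $g<1/2$ if $\alpha<1/2$. Constants may depend on $g$. Set
\[\kappa(x,y):=n^{-1}\exp\big(g|a_x-a_y|+(1-q)\min\{a_x,a_y\}\big).\]

\begin{lemma}\label{lem:star}
For fixed $L$ and large $n$, the following hold.
\begin{enumerate}[(i)]
\item The stars are independent, and each is a monotone function of independent random variables.
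\item For distinct $y_1,\dots,y_d$, we have $\PP(y_1,\dots,y_d\in S_x)\le C^dd!\prod_i\kappa(x,y_i)$.
\item Given the states of all other pairs, a pair whose younger end has age at most $L$ is an edge with probability at least $c_L/n$.
\item If $a_x\le L$, then $\PP(S_x=\emptyset)\ge c_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in V_n$. For each birth step $y>x$, let $I_y$ indicate that $y$ sends an edge to $x$, and let $Z_y=\sum_{z\in V_{y-1},z>x}I_z$. With independent uniform variables $U_y$, we may take $I_y=\mathbf 1\{N_{y-1}U_y\le f(Z_y)\}$. Using a separate family of uniform variables for each $x$ proves (i), since $f$ is non-decreasing.

Choose $\gamma'\in(\gamma,g+q)$, $\beta'$ with $f(k)\le\gamma'k+\beta'$, and $\vartheta\in(\gamma'/(g+q),1)$. Put $r_y=e^{g(a_x-a_y)}/N_{y-1}$ and $C_d=\prod_{i=0}^{d-1}\frac{\beta'+i\gamma'}{1-\vartheta}$. For a set $Y$ of $d$ birth steps, let $P(Y)=\E\prod_{y\in Y}I_y$. We show that $P(Y)\le C_d\prod_{y\in Y}r_y$ by induction on $y=\max Y$. With $Y'=Y\setminus\{y\}$,
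\[N_{y-1}P(Y)\le(\beta'+(d-1)\gamma')P(Y')+\gamma'\sum_{z\in V_{y-1}\setminus Y',\,z>x}P(Y'\cup\{z\}).\]
By induction and~\eqref{eq:riem}, the right side is at most $C_d\big(1-\vartheta+\vartheta e^{g(a_x-a_y)}\big)\prod_{z\in Y'}r_z$. This closes the induction. Part (ii) follows since $r_y\le C\kappa(x,y)$.

For (iii), let $y$ be the younger end. Compare the probabilities of two full sequences $(I_z)$ that differ only at $y$. Changing $I_y$ from $0$ to $1$ contributes a factor of at least $f(0)/n$ at step $y$, and does not decrease the factors of later edges. Since $Z_z\le N_{z-1}$, all attachment probabilities are at most $\gamma+o(1)<1$. As $f$ has bounded increments, each later non-edge contributes a factor of at least $1-C/N_{z-1}\ge1-C_L/n$. The ratio is thus at least $c_L/n$. Finally, $\PP(S_x=\emptyset)\ge\prod_{y>x}(1-f(0)/N_{y-1})$ gives (iv).
\end{proof}

By (i) and Harris's inequality, conditioning a star to avoid a set makes it stochastically smaller, and conditioning it to meet a set makes it larger. With $\eta:=\frac12\min\{q,1-g\}$, inequality~\eqref{eq:tail} gives
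\begin{equation}\label{eq:old}
\sum_{x:\,a_x>a_y}e^{\eta a_x}\PP(y\in S_x)\le Ce^{(\eta-q)a_y}\le C\qquad\text{for all }y\in V_n.
\end{equation}

\subsection{The limiting tree}

The bound $f(k)\le\gamma'k+\beta'$ shows that $Z_b$ does not explode and that $\E f(Z_b(a))\le Ce^{g(b-a)}$. Hence~\eqref{eq:int} has total mass at most $C$. Given the first $k$ generations and their ages, the subtrees of the vertices in generation $k$ are independent. The subtree of a younger child of age $s$ is a copy of $\cT_s$. A \emph{seed} is a younger child of age less than $1$.

\begin{lemma}\label{lem:minor}
Under this conditioning, a vertex in generation $k$ of age at most $L$ is childless with probability at least $c_L$. For $s\in[0,L]$, with probability at least $c_L\dd s$ it has exactly one child and one grandchild, the latter being a younger child with age in $\mathrm ds$.
\end{lemma}

\begin{proof}
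Its star is empty with probability at least $c_L$. Indeed, the underlying population has no arrivals with probability at least $e^{-f(1)L}$, and the weight in~\eqref{eq:int} is at least $f(0)$ and has bounded mean. For the first claim, require in addition that there is no older child. For the second, require exactly one, with age in $[L+1,L+2]$, whose population has a single arrival, at a time in $\mathrm ds$, which stays until time $0$.
\end{proof}

Let $h_k(a)$ be the expected number of seeds in generation $k$ of $\cT_a$. Let $s_k(a)$ be the probability that this generation consists of a single seed. Write $h_k$ and $s_k$ for their infima over $a\in[0,1]$. Then
\begin{equation}\label{eq:super}
h_{k+l}\ge h_kh_l,\qquad s_{k+l}\ge s_ks_l,\qquad h_2\ge s_2>0,\qquad s_{k+2}\ge c_L\int_0^Ls_k(a)\dd a .
\end{equation}

\begin{lemma}\label{lem:hub}
Let $\alpha>0$, $a\le1$ and $m\ge1$. With probability at least $cm^{1-1/\alpha}$, some child of the root of $\cT_a$ is the parent of at least $m$ seeds. In particular, $h_2=\nu=\infty$ if $\alpha\ge1/2$.
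\end{lemma}

\begin{proof}
By concavity, $f(k)\ge f(0)+\gamma k$. So $Z_b$ dominates a linear birth-death process with immigration and growth rate $\alpha$, and $\PP(Z_b(1)\ge ce^{\alpha b})\ge c$ for $b\ge2$. With probability bounded below, a positive fraction of these members stay until time $0$. In that case both $f(Z_b(a))$ and the arrival rate during $(0,1)$ are at least $ce^{\alpha b}$. Hence
\[\E\big[f(Z_b(a));\,|\Xi_b^a\cap(0,1)|\ge ce^{\alpha b}\big]\ge ce^{\alpha b}.\]
Integrate~\eqref{eq:int} over a unit interval starting at $b=\alpha^{-1}\log m+C$. For the last claim, sum over $m$.
\end{proof}

\section{The local limit: proof of Theorem~\ref{thm:local}}\label{sec:local}

Theorem~\ref{thm:local} follows from the next proposition by computing two moments.

\begin{proposition}\label{prop:local}
If $v=v(n)\in V_n$ and $a_v\to a$, then $B_r(v)$ converges in distribution to $B_r(\cT_a)$. For two such sequences with different limiting ages, the balls converge jointly to independent limits.
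\end{proposition}

\begin{proof}
\emph{Step 1: one star.} Let $a_x\to b$, and use the notation from the proof of Lemma~\ref{lem:star}. For a birth step $z>x$, set $e_z=a_t$ if $z$ is removed at step $t\le n$, and $e_z=-1$ if $z\in V_n$. By (V1), the measure $\sum_zN_{z-1}^{-1}\delta_{(a_z,e_z)}$ converges weakly. In the limit, the first coordinate $s$ has Lebesgue measure on $[0,b]$, and the second is $s-\mathrm{Exp}(q)$, replaced by $-1$ when negative. The independent points $(a_z,e_z,N_{z-1}U_z)$ therefore converge to a Poisson process whose intensity is this limit times Lebesgue measure on $[0,\infty)$.

Scan the points by decreasing first coordinate. Accept a point if its third coordinate is at most $f$ of the number of accepted points still present. This produces $S_x$ in the graph and $\Xi_b$ in the limit. In the limit it almost surely involves finitely many points and no ties, so it is almost surely continuous. Thus the set of ages in $S_x$ converges to $\Xi_b$.

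Now let $y\in V_n$ with $a_y\to a<b$, and let $\Phi$ be a bounded continuous function of a set of ages. Then $\E[\Phi(S_x\setminus\{y\});y\in S_x]=\E[f(Z_y)\Phi(S_x^y)]/N_{y-1}$, where $S_x^y$ is obtained by forcing $I_y=1$ and omitting $y$. The proof of Lemma~\ref{lem:star}(ii) shows that $f(Z_y)$ is bounded in $L^2$. The same continuity argument therefore gives
\begin{equation}\label{eq:palm}
|V_n|\,\E[\Phi(S_x\setminus\{y\});\,y\in S_x]\to e^{(1-q)a}\,\E[f(Z_b(a))\Phi(\Xi_b^a)].
\end{equation}

\emph{Step 2: the exploration.} Process the vertices in breadth-first order. To process $y$, reveal $S_y$ and all stars containing $y$. Suppose inductively that, after a fixed number of such operations, the discovered ages converge to those in the tree. Their number and their values are then tight.

The unrevealed stars are independent and conditioned to avoid the processed vertices. For an owner $x$ of age at most $L$, Lemma~\ref{lem:star}(ii) shows that this conditioning changes the law of $S_x$ by $O(1/n)$, and its restriction to $\{y\in S_x\}$ by $O(1/n^2)$. So $S_y$, if unrevealed, has the required limit. Each of these stars contains $y$ with probability $O(1/n)$. By~\eqref{eq:palm}, those that do converge to the Poisson process~\eqref{eq:int} restricted to $b\le L$. By Harris's inequality and~\eqref{eq:old}, an unrevealed star with an older owner contains $y$ with probability $O(e^{-\eta L})$. Letting $L\to\infty$ completes the induction.

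The limiting ages are almost surely distinct, so w.h.p.\ no vertex is discovered twice. Since $B_r(\cT_a)$ is almost surely finite, the first claim follows. The argument is the same with two roots.
\end{proof}

For $D\subseteq V_n$, let $G^D$ be $G_n$ with the edges owned by vertices of $D$ erased. A \emph{$D$-residual graph} is a random graph in which the stars of $D$ are empty, while the other stars are independent, each distributed as $S_z$ conditioned to avoid some $Q_z\subseteq D$.

\begin{lemma}\label{lem:robust}
For all $K,L,\eps>0$ there is $\delta>0$ with the following property for large $n$. Let $D\subseteq F$, $|F|\le\delta n$, $x\notin F$ and $a_x\le L$. Every $D$-residual graph can be coupled as a subgraph of an unconditioned copy of $G_n$ so that, with probability at least $1-\eps$, the two balls of radius $K$ around $x$ coincide and avoid $F$.
\end{lemma}

\begin{proof}
Let $z\notin D$. If $S_z$ avoids $Q_z$, keep it. Otherwise, replace it by a subset with the conditional law, which is possible by Harris's inequality and Strassen's theorem. If the unconditioned ball $B_{K+1}(x)$ avoids $F$, then no vertex of $B_K(x)$ has its star changed.

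By Proposition~\ref{prop:local} and compactness of $[0,L]$, there is $L'$ such that $B_{K+1}(x)$ contains a vertex older than $L'$ with probability at most $\eps/2$. By Lemma~\ref{lem:star}(ii), the expected number of paths of length at most $K+1$ from $x$ to $F$, with all ages at most $L'$, is $O(|F|/n)$.
\end{proof}

\section{Counting paths}\label{sec:paths}

In this section $\alpha<1/2$. Put $\omega:=\max\{g,(1-q)/2\}<1/2$, $w(x):=e^{\omega a_x}$ and $\phi(x):=e^{ga_x}$. Then
\begin{equation}\label{eq:rank}
\kappa(x,y)\le\frac{w(x)w(y)}n,\qquad\frac1n\sum_{a_x\ge L}w(x)^2\le Ce^{-(1-2\omega)L}.
\end{equation}
View $\kappa$ as a matrix. For $t\in[g,\omega]$, treating older and younger $y$ separately in~\eqref{eq:tail} gives $\sum_y\kappa(x,y)e^{ta_y}\le Ce^{\max\{g,t-q/2\}a_x}$. Iterating, we find a constant $m_0$ such that
\begin{equation}\label{eq:smooth}
\kappa\phi\le C\phi,\qquad\kappa^m(x,y)\le C\phi(x)w(y)/n\quad\text{for }m\in\{m_0,m_0+1\}.
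\end{equation}
Let $\Pi_k(x,y)$ be the expected number of paths of length $k$ from $x$ to $y$. Let $W_k:=\E\sum_{y\in\cT(k)}w(o)w(y)$, where $o$ is the root.

\begin{proposition}\label{prop:paths}
We have $\nu=\sup_kh_k^{1/k}<\infty$. Moreover, with constants independent of $k$:
\begin{enumerate}[(i)]
\item $W_k\le C\nu^k$, and every interval of length $C$ in $[1,\infty)$ contains some $k$ with $h_k\ge c\nu^k$;
\item for each $k$, we have $\Pi_k\phi\le C\nu^k\phi$ for all large $n$;
\item for each $\nu_+>\nu$ and all large $n$, we have $\Pi_k\phi\le C_{\nu_+}\nu_+^k\phi$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two consequences of Lemma~\ref{lem:star}. A path is present with probability at most the product of $C\kappa$ over its edges. Also, edge sets with no common owner are independent.

Let $W_k^n=|V_n|^{-1}\sum_{x,y}w(x)\Pi_k(x,y)w(y)$. By~\eqref{eq:rank}, $W_k^n\le C^{k+1}$, and paths containing a vertex older than $L$ contribute at most $C_ke^{-(1-2\omega)L}$. The number of remaining paths from a given vertex has bounded second moment, by Lemma~\ref{lem:star}(ii). Hence Theorem~\ref{thm:local} gives $W_k^n\to W_k$. With $\nu_0=\sup_kh_k^{1/k}$, we obtain $0<\nu_0\le\nu\le\limsup_kW_k^{1/k}<\infty$.

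Let $H_k$ be the expected number of vertices in $\cT(k)$ of age at most $L$, on the event that the root has age at most $L$. Two applications of Lemma~\ref{lem:minor} give $H_k\le C_Lh_{k+4}$. Split a path of $G_n$ at its first and last vertices of age at most $L$. The three pieces have no common owner. For large $L$, by~\eqref{eq:rank}, summing over an outer piece of length $i$ gives at most $C_L(\nu_0/2)^i$. Paths with no such vertex contribute at most $C(\nu_0/2)^k$. Letting $n\to\infty$,
\begin{equation}\label{eq:Wh}
W_k\le C\sum_{i=0}^k(i+1)(\nu_0/2)^ih_{k-i+4}+C(\nu_0/2)^k\le C\nu_0^k .
\end{equation}
Thus $\nu=\nu_0$.

Next fix $K\ge4$. In a path of length $k$, mark the edges numbered $K,2K,\dots$, and cut out all edges that have the same owner as a marked edge. Each mark removes one edge or two consecutive edges, in one of three ways. If the removed piece joins $x$ to $y$, its probability, summed over the middle vertex if there is one, is at most $Cw(x)w(y)/n$. All pieces are independent, and every remaining piece except the last has length in $[K-3,K-1]$. Therefore
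\begin{equation}\label{eq:sub}
W_k^n\le C^K\Big(C\max_{K-3\le l<K}W_l^n\Big)^{\lfloor k/K\rfloor},
\end{equation}
with $C$ independent of $K$. Letting $n\to\infty$ and then $k\to\infty$ gives $W_l\ge c\nu^l$ for some $l\in[K-3,K)$. Since $h_j\le\nu^j$, for large $l$ a bounded number of initial terms in~\eqref{eq:Wh} must account for half of this lower bound. This proves (i).

Taking $K$ large in~\eqref{eq:sub} also gives $W_k^n\le C_{\nu_+}\nu_+^k$ for all $k$ and large $n$. Finally, for $k>m_0$, cut out the first $m_0$ edges of a path, and also the next edge if it has the same owner as the last of them. By~\eqref{eq:smooth} and $\phi\le w$,
\[\Pi_k\phi\le C\big(W^n_{k-m_0}+W^n_{k-m_0-1}\big)\phi .\]
For $k\le m_0$ we have $\Pi_k\phi\le C\kappa^k\phi\le C\phi$. Parts (ii) and (iii) follow.
\end{proof}

Together with Lemma~\ref{lem:hub}, this shows that $\nu=\infty$ exactly when $\alpha\ge1/2$, and that $\nu=\sup_kh_k^{1/k}$ in all cases.

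\section{The giant component}\label{sec:giant}

\subsection{The exploration}

We explore $G_n$ by adaptive queries of pairs. Each query is made \emph{from} one end of the pair, which becomes \emph{used}. A vertex is \emph{spent} if it is used or owns an edge that has been found. Suppose that $D$ is determined by the history and contains all spent vertices. Every queried pair owned outside $D$ is then a non-edge with its other end in $D$. So, given the history, $G^D$ is a $D$-residual graph.

Fix integers $K,R$. Let $D$ be as above, $D\subseteq F$, $x\notin F$ and $a_x<1$. A \emph{step} from $x$ explores the ball of radius $K$ around $x$ in $G^D$ in breadth-first order, one query at a time. It is aborted as soon as it finds a cycle, a vertex of $F$, or more than $R$ vertices. If it is not aborted, its \emph{seeds} are the vertices at depth $K$ that have age less than $1$ and are younger than their parents. An aborted step has no seeds. A step spends at most $R+1$ vertices, and its seeds remain unspent.

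\begin{lemma}\label{lem:step}
Fix $K$, $h<h_K$ and $s<s_K$. There are $R,\delta$ such that the following holds for large $n$, given any history and whenever $|F|\le\delta n$. The expected number of seeds of a step is at least $h$. With probability at least $s$, the step is not aborted and its last layer is a single seed.
\end{lemma}

\begin{proof}
First take an empty history and $F=\emptyset$, and let $h'\in(h,h_K)$. If no $R$ gave the bound $h'$ for all large $n$, there would be counterexamples with $n\to\infty$, $R\to\infty$ and $a_x\to a\in[0,1]$. Proposition~\ref{prop:local} and Fatou's lemma would then give $h_K(a)\le h'$, a contradiction. The same argument applies to $s'\in(s,s_K)$. With $R$ fixed, there are at most $R$ seeds, so Lemma~\ref{lem:robust} gives the general case.
\end{proof}

Suppose now that $1<\nu_-<\nu$. By~\eqref{eq:super} we can choose $K$ with $h_K>2\lambda$, where $\lambda=\lceil\nu_-^K\rceil$. An \emph{attempt} from an unspent vertex of age less than $1$ proceeds in rounds $j=0,1,\dots$, with that vertex as the initial seed. Round $j$ makes a step from each of $\lambda^j$ seeds in turn, with $D=F$ consisting of the spent vertices and all other seeds. If this produces at least $\lambda^{j+1}$ new seeds, we keep that many. Otherwise the attempt fails. It succeeds when it holds at least $\sqrt n\log n$ seeds.

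As long as $o(n)$ vertices are spent, Lemma~\ref{lem:step} and Azuma's inequality show that round $j$ fails with conditional probability at most $e^{-c\lambda^j}$. So an attempt succeeds with probability at least $\prod_j(1-e^{-c\lambda^j})>0$. The probability that it fails after using at least $t$ vertices is at most $Ce^{-ct}$. It spends $O(\sqrt n\log n)$ vertices, and its depth is at most $\frac{\log n}{2\log\nu_-}+O(\log\log n)$.

\begin{proposition}\label{prop:link}
Let $1<\nu_-<\nu$.
\begin{enumerate}[(i)]
\item $\PP(m\le|\cC(v)|<\sqrt n)\le e^{-cm}+o(n^{-2})$, uniformly in $v\in V_n$ and $m\le\log^2n$.
\item There is $A$ such that w.h.p., for all $u,v,k$ with $|B_k(u)|,|B_k(v)|\ge A\log n$,
\[d(u,v)\le2k+\frac{\log n}{\log\nu_-}+O(\log\log n).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Go through the first $m$ vertices $x_1,\dots,x_m$ of a breadth-first search of $G_n$ from $v$. If $x_i$ is unused when its turn comes, perform the following \emph{trial}. Query pairs from $x_i$ to unspent vertices with age in $(1,2)$ until a neighbour $z$ is found. Then query pairs from $z$ to unspent vertices of age less than $1$ until a neighbour $y$ is found. Then make an attempt from $y$. If this succeeds, stop. If any part fails, or if $x_i$ was already used, query all remaining pairs from $x_i$ and continue.

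Halt if more than $n^{2/3}$ vertices are spent. This requires a vertex with more than $\sqrt n$ older neighbours. By~\eqref{eq:old}, independence of the stars and Chernoff's inequality, such a vertex exists with probability $o(n^{-2})$.

The pairs in the first two parts of a trial have not been queried before. By Lemma~\ref{lem:star}(iii), each trial therefore succeeds with conditional probability bounded below. The number $\zeta$ of vertices used by a failed trial has a uniform exponential tail. So, for small $c$, we have $\E[e^{c\zeta};\text{failure}\mid\text{history}]\le1$. If $|\cC(v)|\ge m$ and the search ends with neither a success nor a halt, then every $x_i$ was used by a failed trial. The product of the variables $e^{c\zeta}\mathbf 1_{\text{failure}}$ is a supermartingale, so this has probability at most $e^{-cm}$. This proves (i).

For (ii), take $m=\lceil A\log n\rceil$ with $A$ large. Search from $u$, obtaining a final set $X$ of seeds, and declare its vertices used. Then search from $v$. If some $x_i$ of the second search was used in the first or lies in $X$, the distance bound already holds. Otherwise we obtain a second set $X'$, disjoint from $X$. Either search fails, despite the ball being large, with probability $o(n^{-2})$. None of the at least $n\log^2n$ pairs between $X$ and $X'$ has been queried. By Lemma~\ref{lem:star}(iii), one of them is an edge with probability at least $1-e^{-c\log^2n}$. A union bound over $u,v$ finishes the proof.
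\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}, except Part 2}

Suppose that $\nu\le1$. Then $W_k\le C$, so Fatou's lemma gives $\liminf_k\sum_{y\in\cT(k)}w(y)<\infty$ almost surely. A generation of total weight at most $M$ has at most $M$ vertices, all of bounded age. By Lemma~\ref{lem:minor}, the next generation is empty with conditional probability at least $c_M$. L\'evy's zero-one law gives $\theta=0$, and Theorem~\ref{thm:local} gives $|\cC_1|/n\toinp0$.

Suppose that $\nu>1$. Attempts succeed with probability bounded below, so $\theta>0$. By Proposition~\ref{prop:link}(ii), w.h.p.\ at most one component has $A\log n$ or more vertices. The proportion of vertices $v$ with $|\cC(v)|\ge m$ converges to $\PP(|\cT|\ge m)$. By Proposition~\ref{prop:link}(i), the expected proportion with $m\le|\cC(v)|<\sqrt n$ is at most $e^{-cm}+o(1)$. Letting $m\to\infty$ gives $|\cC_1|/|V_n|\toinp\theta$. We have also shown that
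\begin{equation}\label{eq:fin}
\PP(m\le|\cT|<\infty)\le e^{-cm}.
\end{equation}

\section{Distances: proof of Theorem~\ref{thm:dist}}\label{sec:dist}

Call a vertex $v$ of a graph \emph{$(k,M)$-thin} if $\partial B_k(v)\ne\emptyset$ and $|B_k(v)|\le Mk$. A tree is thin if its root is. Set $\sigma:=\sup_ks_k^{1/k}\in(0,1]$. We show that $\sigma$ is the exponential rate of thinness, and that $\sigma=\nu_*$.

\subsection{Thin balls are rare}

\begin{lemma}\label{lem:geo}
For all $M,\Lambda,\eps>0$ there is $\delta>0$ such that the following holds for large $n$. Let $k\ge1$, $a_v\le Mk$, and $J\subseteq V_n$ with $|J|\le\delta n$. With probability at most $2e^{-\Lambda k}$, we have $|B_k(v)|\le Mk$ and some geodesic from $v$ of length at most $k$ has more than $\eps k$ vertices in $J\setminus\{v\}$.
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the sum of the ages of those vertices in $B_j(v)$ that own an edge to the preceding layer. Given all pairs meeting $B_{j-1}(v)$, the stars of vertices outside $B_j(v)$ are independent and conditioned to avoid $B_{j-1}(v)$. By Harris's inequality and~\eqref{eq:old}, the conditional expectation of $e^{\eta(\Sigma_{j+1}-\Sigma_j)}$ is at most $e^{C|\partial B_j(v)|}$. So $\E\exp(\eta\Sigma_k-C|B_{k-1}(v)|)\le1$. For a large constant $M_1$, it follows that
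\[\PP\big(|B_k(v)|\le Mk,\ \Sigma_k>M_1k\big)\le e^{-\Lambda k}.\]

Suppose that $\Sigma_k\le M_1k$, and let $v=x_0,\dots,x_j$ be a geodesic with $j\le k$. The increases of age along it sum to at most $\Sigma_k$. Hence $\sum_i|a_{x_i}-a_{x_{i-1}}|\le M_2k$, where $M_2=M+2M_1$. Any given path satisfying this last inequality is present with probability at most
\[e^{M_2k}\prod_{i=1}^j\frac Cn\,e^{(1-q)a_{x_i}}.\]
By (V2), the sum of $n^{-1}e^{(1-q)a_x}$ over $V_n$ is at most $C$, and the sum over $J$ is at most $C\delta^q$. The expected number of such paths with more than $\eps k$ vertices in $J\setminus\{v\}$ is thus at most $ke^{M_2k}C^k\delta^{q\eps k}$. This is at most $e^{-\Lambda k}$ for small $\delta$.
\end{proof}

By Proposition~\ref{prop:local}, the lemma also holds in $\cT_a$ for $a<Mk$, with $J$ the set of vertices older than a large constant $L'=L'(M,\Lambda,\eps)$.

\begin{lemma}\label{lem:tree}
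For all $L$ and $M$,
\[\limsup_{K\to\infty}\Big(\int_0^L\PP(\cT_a\text{ is $(K,M)$-thin})\dd a\Big)^{1/K}\le\sigma .\]
\end{lemma}

\begin{proof}
Fix $\eps<1/3$ and $\Lambda$ with $e^{-\Lambda}<\sigma$, and set $M'=2M/\eps$. In a thin tree, at most $\eps K/2$ of the first $K$ generations have more than $M'$ vertices. Choose a generation $j\in[(1-\eps)K,K]$ with at most $M'$ vertices. Apply Lemma~\ref{lem:geo} with $\eps/(4M')$ in place of $\eps$. Outside an event of probability $2e^{-\Lambda K}$, generation $j$ has at most $\eps K/4$ non-root ancestors older than $L'$. So, for large $K$, there is $i\in[j-\eps K,j-2]$ for which the following event $E_{i,j}$ occurs: generation $i$ has between $1$ and $M'$ vertices of age at most $L'$, and its other vertices have no descendants in generation $j$.

The event $E_{i,j}$ does not involve the subtrees of the vertices of age at most $L'$ in generation $i$. Let $j'\in\{j,j+1\}$ have the parity of $i$. We require all but one of these vertices to be childless, and the descendants of the last in generation $j'$ to consist of a single seed. By Lemma~\ref{lem:minor}, this has conditional probability at least $c_{L'}^{M'}s_2^{\eps K}$. Hence $\PP(E_{i,j})\le Cs_2^{-\eps K}s_{j'}(a)$.

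By~\eqref{eq:super}, the integral in the statement is at most $CK^2s_2^{-\eps K}\sigma^{(1-\eps)K}+2Le^{-\Lambda K}$, with $C$ independent of $K$. Let $K\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:thin}
For all $M$ and $\sigma_+>\sigma$ there is $C$ such that, for large $n$, all $k\le\log^2n$ and all $v$ with $a_v\le Mk$,
\[\PP(v\text{ is $(k,M)$-thin})\le C\sigma_+^k .\]
\end{proposition}

\begin{proof}
We may assume that $\sigma_+<1$. Fix a small $\eps$, set $M'=2M/\eps$, and take $\delta$ from Lemma~\ref{lem:geo} with $e^{-\Lambda}<\sigma$. Choose $L$ so that at most $\delta n/2$ vertices are older than $L$. These constants do not depend on the large integer $K$, which is chosen next.

Let $t(x)$ be the probability that $x$ is $(K,M')$-thin in $G_n$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:tree}, $\sum_{a_x\le L}t(x)\le n(\sigma+\eps)^K$ for large $n$. So the deterministic set
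\[J:=\{x:\ a_x>L\ \text{ or }\ t(x)>2\delta^{-1}(\sigma+\eps)^K\}\]
has at most $\delta n$ elements.

Write $B_j$ for the vertex set of $B_j(v)$. Let $\mathcal H_j$ record the states of all pairs that meet $B_{j-1}$ or are owned in $B_j$. Let $Y_j$ consist of $\partial B_j$ and the members of its stars outside $B_j$. Define $E_j$ as the event that $|B_j|\le Mk$, $|Y_j|\le M'K$, and some $x\in Y_j\setminus J$ is $(K,M')$-thin in $G^{B_j}$. The set $Y_j$ is determined by $\mathcal H_j$, and the event $E_j$ by $\mathcal H_{j+K+1}$.

Given $\mathcal H_j$, the graph $G^{B_j}$ is $B_j$-residual with $Q_z=B_{j-1}$. Suppose that $|B_j|\le Mk$. By Lemma~\ref{lem:robust}, a vertex $x\notin B_j\cup J$ is thin in this graph with probability at most $t(x)+(\sigma+\eps)^K$. For $x\in\partial B_j\setminus J$, the same graph has the law of a $(B_j\setminus\{x\})$-residual graph with $Q_x=\emptyset$, conditioned on the star of $x$ being empty. By Lemma~\ref{lem:star}(iv), the same bound holds up to a factor $C_L$. Thus, for large $K$,
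\begin{equation}\label{eq:block}
\PP(E_j\mid\mathcal H_j)\le C_LM'K(2/\delta+1)(\sigma+\eps)^K\le(\sigma+2\eps)^{K+1}.
\end{equation}

Suppose that $v$ is thin, and let $x_0,\dots,x_k$ be a geodesic from $v$. Outside an event of probability $2e^{-\Lambda k}$, at most $\eps k$ of $x_1,\dots,x_k$ lie in $J$. Call $j\in[1,k-K-1]$ \emph{good} if $x_j,x_{j+1}\notin J$ and $|B_{j+K+1}\setminus B_{j-1}|\le M'K$. The size condition fails for at most $(K+2)Mk/(M'K)\le\eps k$ indices. So at least $(1-3\eps)k-K-1$ indices are good.

We claim that $E_j$ occurs for every good $j$. Take $x=x_j$ if $x_{j+1}$ is older than $x_j$, and $x=x_{j+1}$ otherwise. Then $x\in Y_j\setminus J$, and the geodesic from $x$ onwards lies in $G^{B_j}$. The vertices of $B_{j-1}$ are isolated in $G^{B_j}$. So both $Y_j$ and the ball of radius $K$ around $x$ in that graph lie in $B_{j+K+1}\setminus B_{j-1}$. This proves the claim.

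Some residue class modulo $K+1$ contains at least $(1-3\eps)k/(K+1)-1$ good indices. By~\eqref{eq:block} and a union bound over the classes and their subsets,
\[\PP(v\text{ is thin})\le2e^{-\Lambda k}+C_K2^{k/(K+1)}(\sigma+2\eps)^{(1-3\eps)k}.\]
Choosing $\eps$ small and $K$ large completes the proof.
\end{proof}

\subsection{Finding thin balls}

Call $u$ \emph{$(k,M)$-pendant} if it is $(k,M)$-thin and $\partial B_k(u)$ is a single vertex, which has age less than $1$ and owns no edge to $B_{k-1}(u)$.

\begin{lemma}\label{lem:pend}
Fix $K$, $\sigma_->0$ with $\sigma_-^K<s_K$, and $\eps_1,\eps_2\in(0,1)$. Let $k$ be a positive multiple of $K$ with $\sigma_-^k\ge n^{\eps_1-1}$. There is a constant $R$ such that any exploration with at most $n^{1-\eps_2}$ spent vertices can be continued, spending at most $n^{1-\eps_1/3}$ more, to find w.h.p.\ a $(k,R)$-pendant vertex $u$ for which $B_k(u)$ avoids the initially spent vertices. If $\nu>1$, we may also require $|\cC(u)|\ge\log^2n$.
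\end{lemma}

\begin{proof}
Take $R,\delta$ from Lemma~\ref{lem:step} with $s=\sigma_-^K$. Before each step, let $D$ be the set of spent vertices and query from them all pairs that they own. This spends no new vertex. Let $F$ be the union of $D$ and its stars, with the starting vertex of the step omitted.

A \emph{run} starts at a vertex $u$ of age less than $1$ outside $D$ and its stars. It makes $k/K$ steps, each from the seed produced by the previous one. It is abandoned unless the last layer of each step is a single seed. If $\nu>1$, it ends with an attempt from the final seed, stopped once there are $\log^2n$ seeds. While $|F|\le\delta n$, with $\delta$ small, a run succeeds with conditional probability at least $cn^{\eps_1-1}$. It spends $O(\log^2n)$ vertices, so $n^{1-\eps_1/2}$ runs suffice.

To control $F$, note that by~\eqref{eq:old} the stars of vertices older than $L$ have expected total size $O(ne^{-\eta L})$. Also $\E\sum_{a_x\le L}|S_x|^2\le C_Ln$. By the Cauchy--Schwarz inequality, for any fixed $c>0$, w.h.p.\ the stars of every set of at most $n^{1-c}$ vertices have total size $o(n)$. Thus w.h.p.\ $|F|\le\delta n$ throughout.

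It remains to check that a successful run has seen every edge of $G_n$ at a vertex $y$ of depth less than $K$ in one of its first $k/K$ steps. That step found all such edges owned outside $D$. If $y$ is $u$, or is not the starting vertex of the step, then it lies in no star of $D$. Otherwise $y$ is the seed of the previous step, so it lies in no star of a vertex spent before that step. Among the vertices spent during that step, only its parent is adjacent to it. Hence $B_k(u)$ is the union of the explored trees, and $u$ is pendant.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
\emph{The constant $\nu_*$.} The probabilities $p_k=\PP(\cT(k)\neq\emptyset,|\cT|<\infty)$ are non-increasing, and $p_k\ge cs_k$ by Lemma~\ref{lem:minor}. With~\eqref{eq:super}, this gives $\liminf p_k^{1/k}\ge\sigma$. On the other hand, Propositions~\ref{prop:local} and~\ref{prop:thin} and~\eqref{eq:fin} give $p_k\le e^{-Mk}+C_M\sigma_+^k+e^{-cMk}$ for all $M$ and $\sigma_+>\sigma$. Thus $\nu_*=\sigma$, and $\sigma<1$ by~\eqref{eq:fin}.

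\emph{Upper bounds.} Let $k=\Theta(\log n)$. Choose $M$ so that $Mk$ exceeds both $A\log n$ and all ages. W.h.p., every $v\in\cC_1$ that is not $(k,M)$-thin satisfies $|B_k(v)|\ge A\log n$. By Proposition~\ref{prop:thin}, a uniform vertex is w.h.p.\ not thin for $k=\lceil\eps\log n\rceil$. For $k=\lceil(1+\eps)\log n/\log(1/\sigma)\rceil$, w.h.p.\ no vertex is thin. Proposition~\ref{prop:link}(ii) now gives both upper bounds as $\eps\downarrow0$ and $\nu_-\uparrow\nu$.

\emph{Lower bound on the typical distance.} Fix a small $\eps>0$ and let $\ell=\lfloor(1-\eps)\log n/\log\nu\rfloor$. If $\nu<\infty$, Proposition~\ref{prop:paths}(iii) gives
\begin{equation}\label{eq:ball}
\E|B_\ell(x)|\le Ce^{ga_x}n^{1-2\eps/3}.
\end{equation}
If $\nu=\infty$, then $\ell=0$ and this is trivial. By~\eqref{eq:tail}, the expected number of pairs within distance $\ell$ is $o(n^2)$, as required.

\emph{Lower bound on the diameter.} Choose $\sigma_-<\sigma<\sigma_+$ close to $\sigma$, and then $K$ with $s_K>\sigma_-^K$. Let $k$ be the largest multiple of $K$ with $\sigma^k\ge n^{\eps/10-1}$. If $\sigma_\pm$ are close enough to $\sigma$, then $\sigma_-^k\ge n^{\eps/20-1}$ and $\sigma_+^k\le n^{\eps/5-1}$ for large $n$. Take $R$ from Lemma~\ref{lem:pend}.

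Whether $u$ is $(k,R)$-pendant is determined by the pairs meeting $D=B_{k-1}(u)$. If it is, and $x$ is the vertex in its last layer, then $B_{k+\ell}(u)\setminus D$ is the ball of radius $\ell$ around $x$ in the $D$-residual graph $G^D$. By stochastic domination and~\eqref{eq:ball}, $|B_{k+\ell}(u)|>n^{1-\eps/3}$ has conditional probability $O(n^{-\eps/3})$. By Proposition~\ref{prop:thin}, the expected number of pendant vertices is $O(n^{\eps/5})$. Hence w.h.p.\ \emph{every} pendant vertex $u$ satisfies $|B_{k+\ell}(u)|\le n^{1-\eps/3}$.

Use Lemma~\ref{lem:pend} to find a pendant vertex $u$. Explore $B_{k+\ell}(u)$ and declare its vertices used. Apply the lemma again to find $v$ with $B_k(v)\cap B_{k+\ell}(u)=\emptyset$. Both components have at least $\log^2n$ vertices, so w.h.p.\ $u,v\in\cC_1$. Since $d(u,v)>2k+\ell$, letting $\eps\downarrow0$ concludes the proof.
\end{proof}

\section{The subcritical and near-critical phases}\label{sec:crit}

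\subsection{The largest subcritical component: proof of Theorem~\ref{thm:comp}, Part 2}

Let $\nu<1$, and set $\Delta=\max_x\phi(x)=O(n^g)$ and $\Gamma=(I+\kappa)\big(\sum_k\Pi_k\big)(I+\kappa)$. By Proposition~\ref{prop:paths}(iii) and~\eqref{eq:smooth}, $\Gamma\phi\le C\phi$. We adapt the tree-graph bound of Aizenman and Newman~\cite{AN}.

Any $r$ marked vertices of $\cC(v)\setminus\{v\}$ lie in a subtree rooted at $v$ whose leaves are all marked. Call the root, the marked vertices and the branching vertices \emph{special}. There are at most $2r$ of them. A special vertex $z$ with $d_z$ children owns at most $d_z+1$ edges of the subtree. By Lemma~\ref{lem:star}(ii), these are present with probability at most $d_z!\,C^{d_z+1}$ times the product of their $\kappa$-values. The other edges form independent paths. So each segment between consecutive special vertices $x,y$ contributes at most $\Gamma(x,y)$ after summation.

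The factor $\prod_zd_z!$ counts the orderings of the children. It is therefore absorbed by summing over marked plane trees on the special vertices, of which there are at most $C^r$ shapes. Since $\phi^d\le\Delta^{d-1}\phi$, induction from the leaves shows that a shape with $l\le r$ leaves contributes at most $C^r\Delta^{l-1}\phi(v)$. Thus
\[\E\binom{|\cC(v)|-1}{r}\le(C\Delta)^r\quad\text{for all }r,\qquad\text{and so}\qquad\E\Big(1+\frac1{2C\Delta}\Big)^{|\cC(v)|-1}\le2 .\]
A union bound gives $|\cC_1|=O(n^g\log n)$ w.h.p. We may take $g=0$ if $\alpha<0$, and $g$ arbitrarily close to $\alpha$ otherwise.

Lemma~\ref{lem:pend} with $K=2$ gives $|\cC_1|=\Omega(\log n)$. It remains to find a large star when $\alpha>0$. Fix $t\in(0,\alpha)$ and $L$ with $\gamma\int_0^Le^{-(t+q)s}\dd s>1$. In the notation of Lemma~\ref{lem:star},
\[\E f(Z_y)\ge f(0)+\gamma\sum_{z\in V_{y-1},\,z>x}\E f(Z_z)/N_{z-1}.\]
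It follows that $\E f(Z_y)\ge f(0)e^{t(a_x-a_y-L)}$. This is trivial for $a_x-a_y\le L$, and follows by induction from~\eqref{eq:riem} otherwise. Hence $\E|S_x|\ge ce^{ta_x}$, while $\E|S_x|^2\le Ce^{2ga_x}$ by Lemma~\ref{lem:star}(ii).

By the Paley--Zygmund inequality, $|S_x|\ge ce^{ta_x}$ with probability at least $cn^{-2(g-t)}$. By (V2), there are at least $cn^\eps$ vertices of age at least $(1-\eps)\log n$, and their stars are independent. If $2(g-t)<\eps$, then w.h.p.\ one of them has size at least $cn^{t(1-\eps)}$. Let $t,g\to\alpha$ and $\eps\to0$.\qed

\subsection{Percolation: proof of Theorem~\ref{thm:perc}}

Sections~\ref{sec:paths} and~\ref{sec:giant} use the model only through Lemmas~\ref{lem:env}--\ref{lem:hub} and Proposition~\ref{prop:local}. These statements are preserved by independent thinning of the edges, with $\cT$ replaced by the cluster $\cT^\pi$ of its root. The growth rate of $\cT^\pi$ is $\pi\nu$. This proves everything except the asymptotics.

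Let $\alpha<1/2$ and $\pi\nu=1+\eps$ with $\eps$ small. Constants below do not depend on $\eps$. For $d\in\{0,1,2\}$, let $P_{l,d}(z)$ count the $d$-tuples of paths of length $l$ that lead from $z$ away from the root and meet only at $z$. We claim that, for Borel sets $I$,
\begin{equation}\label{eq:spider}
\E\sum_{z\in\cT(j),\,a_z\in I}P_{l,d}(z)\le C\nu^{j+dl}\int_Ie^{((d+1)g-1)a}\dd a .
\end{equation}
In $G_n$, this corresponds to counting $d+1$ paths from $z$ that are otherwise disjoint. Separate the edges owned by $z$. By Proposition~\ref{prop:paths}(ii), a path of length $i\geq1$ then contributes at most $C(\Pi_i\phi+\kappa\Pi_{i-1}\phi)(z)\le C\nu^i\phi(z)$. Theorem~\ref{thm:local} and Fatou's lemma give~\eqref{eq:spider} for bounded open intervals, and hence for all $I$.

\emph{Lower bound.} Fix a large constant $M$, and choose $k=M/\eps+O(1)$ with $h_k\ge c\nu^k$. Give the root a uniform age in $[0,1]$. Let $Y$ count the seeds in generation $k$ of the percolated tree whose ancestors all have age at most $L$. By~\eqref{eq:spider} with $d=1$ and $d=2$,
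\[\E Y\ge(1+\eps)^k\big(c-Cke^{-(1-2g)L}\big),\qquad\E Y^2\le Ck(1+\eps)^{2k}\int_0^Le^{(3g-1)a}\dd a .\]
Choose $L$ with $e^{(1-2g)L}=2Ck/c$, so that $\E Y\ge\frac c2e^{M/2}$.

By Lemma~\ref{lem:minor} and an auxiliary randomisation, each counted seed independently, with a fixed positive probability, has a retained grandchild that starts a new copy of the tree with uniform root age. This embeds a Galton--Watson process. For large $M$, its offspring mean is at least $2$, and its second moment is at most $\E Y^2$. Such a process survives with probability at least $1/\E Y^2$. If $\alpha<1/3$, we take $g<1/3$ and get $\theta(\pi)\ge c\eps$. Otherwise we get $\theta(\pi)\ge c\eps^{g/(1-2g)}$ for every $g\in(\alpha,1/2)$.

\emph{Upper bound.} Let $\theta_a$ be the survival probability of $\cT_a^\pi$. Set $\underline\theta=\inf_{a\le1}\theta_a$ and $r=\int_0^\infty\theta_ae^{(g-1)a}\dd a$. Let $X_k$ count the vertices of $\cT^\pi(k)$ with infinitely many descendants. An infinite line from a vertex $y$ continues through an older child, which has probability at most $\theta_{a_y}$, or through a younger child. So~\eqref{eq:spider} with $d=0$ gives
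\begin{equation}\label{eq:X}
\E X_k\le\E\sum_{y\in\cT^\pi(k)\cup\cT^\pi(k+1)}\theta_{a_y}\le C(1+\eps)^kr .
\end{equation}
The first inequality also holds conditionally on the root age. Use it with $k=m_0$. By symmetry and~\eqref{eq:smooth}, $\Pi_{m_0}(x,y)+\Pi_{m_0+1}(x,y)\le Cw(x)\phi(y)/n$. Passing to the limit, we obtain $\theta_a\le Ce^{\omega a}r$ for almost every $a$. Since $g+\omega<1$, ages above a large constant $L$ contribute at most half of $r$. Lemma~\ref{lem:minor} then gives $r\le C\int_0^L\theta_a\dd a\le C\underline\theta$. In particular, $\theta(\pi)=\E X_0\le C\underline\theta$.

Let $\chi$ be the infimum of $\PP(X_2\ge2)$ over root ages in $[0,1]$. Every vertex counted by $X_j$ has a descendant counted by $X_{j+2}$, so $\E X_{j+2}\ge\E X_j+c\pi^jh_j\chi$. Sum this over $j\le1/\eps$. By Proposition~\ref{prop:paths}(i) and~\eqref{eq:X}, we get
\[\chi\le C\eps\,\underline\theta .\]
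With probability bounded below, the root has two older children that each have a seed. So $\chi\ge c\underline\theta^2$, and $\underline\theta\le C\eps$. If $\alpha>0$, Lemma~\ref{lem:hub} with $m=\lceil2/\underline\theta\rceil$ gives $\chi\ge c\underline\theta^{1/\alpha-1}$. Hence $\underline\theta\le C\eps^{\alpha/(1-2\alpha)}$.\qed

\section{The DRGVR: proof of Theorem~\ref{thm:drgvr}}\label{sec:drgvr}

For $f\equiv\beta$, both $\Xi_b$ and $\Xi_b^a$ are Poisson processes with intensity $\beta e^{-qs}\dd s$. Give a vertex of age $a$ the type $x=e^{-a}$. Then $\cT$ is the Poisson branching process with mean operator $T$ and uniform root type, as found in~\cite{DLL}. Its survival probability from type $x$ is $\rho(x)$, and $\E|\cT(k)|=\int_0^1T^k1$.

Write $j=j_{\mu-1}$, $z=jx^{q/2}$ and $\psi(x)=z^{-\mu}J_\mu(z)$. Since $j<j_\mu$ by interlacing, $\psi$ is bounded away from $0$ and $\infty$ on $(0,1]$. As $\mu=1/q-1$, we have $x=(z/j)^{2\mu+2}$ and $x^{q-1}=(z/j)^{-2\mu}$. The identities $(z^{\mu+1}J_{\mu+1})'=z^{\mu+1}J_\mu$ and $(z^{1-\mu}J_{\mu-1})'=-z^{1-\mu}J_\mu$, together with $J_{\mu-1}(j)=0$, give
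\[x^{q-1}\int_0^x\psi(y)\dd y=\frac{2\mu+2}{j^2}z^{1-\mu}J_{\mu+1}(z),\qquad\int_x^1y^{q-1}\psi(y)\dd y=\frac{2\mu+2}{j^2}z^{1-\mu}J_{\mu-1}(z).\]
Since $J_{\mu-1}+J_{\mu+1}=2\mu J_\mu/z$, adding these yields $T\psi=(\beta/\beta_c)\psi$. Hence $\nu=\beta/\beta_c$. Here $\alpha=-q<0$, and percolation of the tree replaces $\beta$ by $\pi\beta$. So the claims about $|\cC_1|$ and $\theta$ follow from Theorems~\ref{thm:comp} and~\ref{thm:perc}.

To identify $\nu_*$, let $u_k(x)$ be the probability that the tree started from type $x$ is finite and reaches generation $k$. Then $u_{k+1}=(1-\rho)(1-e^{-Tu_k})$. We have $1-\rho\ge e^{-\beta/q}$, and $\sup Tu_k\le\beta\int_0^1y^{q-1}u_k(y)\dd y\to0$. With $v_k=u_k/\sqrt{1-\rho}$ and $\widehat T=\sqrt{1-\rho}\,T\sqrt{1-\rho}$, it follows that $v_{k+1}=(1+o(1))\widehat Tv_k$ uniformly on $(0,1]$.

The operator $\widehat T$ is symmetric and Hilbert--Schmidt with a positive kernel. It therefore has a positive eigenfunction $\widehat\psi$ with eigenvalue $\|\widehat T\|$. This function is bounded below because the kernel is. By the Cauchy--Schwarz inequality, $\widehat\psi(x)\le Cx^{-1/2}$. For $t\in[0,1/2]$, the operator $T$ maps $x^{-t}$ to a function of order at most $x^{-\max\{t-q/2,0\}}$, so iteration shows that $\widehat\psi$ is bounded above. Thus $\int u_k$ is comparable to $\int\widehat\psi v_k=(\|\widehat T\|+o(1))^k$, and $\nu_*=\|\widehat T\|$.\qed

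\section{Conclusion}

We determined the component structure and the distances of preferential attachment graphs with vertex removal. We close with some problems that our proofs do not settle.
\begin{itemize}
\item For $\alpha\ge1/2$, Theorem~\ref{thm:dist} gives the diameter but shows only that the typical distance is $o(\log n)$. We expect order $\log\log n$ when $\alpha>1/2$.
\item Is there a closed formula for $\nu$ when $f$ is affine?
\item Our constants degenerate as $p\uparrow1$. How fast must $1-p$ tend to $0$ with $n$ for the behaviour without removal to reappear?
\item In the models of~\cite{CL,CFV}, new vertices send a fixed number of edges, so the stars are dependent. We expect analogous results there.
\end{itemize}

\end{document}
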